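\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nbb}{\mathbb{N}}

\title{Embedding arbitrary Boolean circuits into a single avalanche\\
of fungal and ordinary sandpile automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modanese and Worsch proved that time-bounded prediction is $\Ptime$-complete
for fungal automata with update sequence $HV$, that is, for sandpiles in which
grains move horizontally and vertically in alternate steps. Their embedding of
circuits starts with many unstable cells. We show that one grain added to a
stable configuration suffices. Our construction also works for the ordinary
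two-dimensional sandpile automaton of Bak, Tang, and Wiesenfeld, so the same
prediction problem is $\Ptime$-complete for that automaton. It is also
$\Ptime$-complete there to decide whether a cell topples at a given time, a
case left open by Concha-Vega and Perrot, and whether an avalanche is over by a
given time. Prediction without a time bound remains open.
\end{abstract}

\section{Introduction}

In the \emph{sandpile automaton (SA)} of Bak, Tang, and Wiesenfeld \cite{BTW},
all cells of the square grid that hold at least four grains topple
simultaneously, passing one grain to each of their four neighbors. Predicting
the analogous automaton admits fast parallel algorithms in one dimension
\cite{MN,Mil} and is $\Ptime$-complete in three or more \cite{MN}. The
two-dimensional case is the main open question of the area; see the survey by
Formenti and Perrot \cite{FP}.

Goles et al.\ \cite{GTA} proposed \emph{fungal automata} as a variant in which
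a step moves sand only horizontally ($H$) or only vertically ($V$), following a
periodic update sequence. They proved $\Ptime$-completeness for $H^4V^4$.
Modanese and Worsch \cite{MW} did so for $HV$, with the following formulation
of the \emph{prediction problem}.
\begin{quote}
\textbf{Given} the initial states of a finite rectangle $R$, all other cells
being in state $0$, a cell $q$ (in binary), and a time bound $T$ (in unary),

\textbf{decide} whether $q$ has a non-zero state at some time $t\le T$.
\end{quote}
Goles, Modanese, R\'ios-Wilson, Ruiz-Tala, and Worsch \cite{GMRRW} recently
extended this to every update sequence containing both letters. The
constructions in \cite{MW,GMRRW} place unstable cells throughout the circuit,
and they depend on two signal polarities created by the alternation of $H$ and
$V$. The authors of \cite{GMRRW} name the SA as a main motivation for this line
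of work, and they point out that the polarities cannot be expected to carry
over to it.

We remove both dependencies. From here on, \emph{FA} means the fungal automaton
with update sequence $HV$.

\begin{theorem}\label{thm:main}
The prediction problem is $\Ptime$-complete under logspace many-one reductions
for the FA and for the two-dimensional SA.

For both automata, hardness already holds for instances in which one cell
starts in state $4$, all other cells start in states at most $3$, and no cell
ever topples more than twice.
\end{theorem}

For the FA this strengthens the theorem of \cite{MW}. For the SA, as far as we
know, $\Ptime$-hardness was not known even with arbitrary initial
configurations. Small changes to the output of the construction give two more
results.

\begin{corollary}\label{cor}
Given a finite stable configuration of the two-dimensional SA, a cell to which
one grain is added, and a time $t$ (in unary), it is $\Ptime$-complete to
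decide
\begin{enumerate}
\item[(a)] whether a given cell is unstable at time exactly $t$;
\item[(b)] whether the configuration at time $t$ is stable.
\end{enumerate}
\end{corollary}

Part (a) is the timed prediction problem of Concha-Vega and Perrot \cite{CP}
for the von Neumann neighborhood. They proved $\Ptime$-completeness for several
non-planar neighborhoods and left this case unclassified.

Time is essential to all these statements. We do not settle the classical
question of \cite{MN,FP}, which concerns the eventual outcome of an avalanche
in the SA.

\subsection{Boolean circuits and the CVP}\label{sec:cvp}

We reduce from the \emph{monotone circuit value problem}: given a circuit of
constants and binary \textsc{and} and \textsc{or} gates, numbered $1,\dots,m$
in topological order, decide whether gate $m$ evaluates to true. This problem
is $\Ptime$-complete under logspace reductions \cite{Gol,GHR}.

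It is convenient to regard the gates as \emph{variables} and to describe the
circuit by \emph{clauses} $1,\dots,J$. Clause $j$ has a \emph{head} $h(j)$ and
a \emph{body} $B_j\subseteq\{1,\dots,h(j)-1\}$. Variable $k$ is true if and
only if some clause with head $k$ has only true variables in its body. An
\textsc{and} gate gives one clause and an \textsc{or} gate gives two. A true
constant gives a clause with empty body, and a false constant gives none. We
may assume that $1\le J\le 2m$ and $h(1)\le\dots\le h(J)$.

\subsection{Challenges}

The obstacle is crossing two signals. Gajardo and Goles \cite{GG} showed that
the SA has no crossing gate of the usual kind. Concha-Vega and Perrot \cite{CP}
ruled out timed crossing gates as well. These are stable patterns in which one
grain added at either input reaches the opposite side while the other two sides
are still quiet. The polarities of \cite{MW} do not help us either. They
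correspond to the two colors of a checkerboard, and after the addition of a
single grain all simultaneously unstable cells have the same color.

We use the fact that one avalanche can pass over a cell twice. The first
topplings form a \emph{first wave}, and the second topplings form a
\emph{second wave}. (We borrow the word from the related decomposition of
avalanches in \cite{IKP}.) If the second wave is far enough behind, the two
arrival times at a cell can carry unrelated bits, with early meaning true and
late meaning false. Two small devices transfer a bit from one wave to the
other.

When a first wave crosses the route of a second wave, it spills along that
route in both directions. Our crossings are therefore not gates in the sense of
\cite{GG,CP}. We do not try to prevent the spill. Instead we choose the delays
so that it always reaches the next crossing too late to be mistaken for a true
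signal.

Encoding bits by early and late arrival is not new. It is used in \cite{CP},
and Montealegre and R\'ios-Wilson \cite{MR} use it to cross signals in their
recent proof that the two-dimensional majority automaton is $\Ptime$-complete.
Meandering retarders and the organization into layers are taken from \cite{MW}.
What we add is the use of two waves of one avalanche, the devices that couple
them, and a layout that tolerates the spill.

\subsection{Overview of the construction}

The two automata are treated together. Only a few cells in each component
differ between them.
\begin{description}
\item[Layer 0:] The FA and the SA.
\item[Layer 1:] After one grain is added, both automata obey the same
\emph{firing rule}, each on its own directed graph.
\item[Layer 2:] We build \emph{corridors} for the waves, \emph{blockers} that
stop the second wave, and the two devices, called \emph{taps} and \emph{locks}.
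\item[Layer 3:] A \emph{network} of these components evaluates a system of
equations in $\min$, $\max$, and $+$, up to an error that can be made
negligible.
\item[Layer 4:] A network for any given circuit can be produced in logarithmic
space.
\end{description}
Sections~\ref{sec:l0} to~\ref{sec:l4} treat the layers in this order.

\section{Layer 0: The Two Automata}\label{sec:l0}

A configuration is a map $c\colon\Z^2\to\{0,\dots,7\}$. A cell $p$ is
\emph{unstable} if $c(p)\ge4$, and a configuration is \emph{stable} if it has
no unstable cell. Write $[\,\cdot\,]$ for the truth value of a condition. Let
$n_H(c,p)$ and $n_V(c,p)$ count the unstable horizontal and vertical neighbors
of $p$, and put
\begin{align*}
H(c)(p)&=c(p)-2[c(p)\ge4]+n_H(c,p),\\
V(c)(p)&=c(p)-2[c(p)\ge4]+n_V(c,p),\\
S(c)(p)&=c(p)-4[c(p)\ge4]+n_H(c,p)+n_V(c,p).
\end{align*}
The FA applies $H,V,H,V,\dots$, and the SA applies $S$ in every step. The
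configuration after $t$ steps is $c_t$.

In $T$ steps sand travels at most distance $T$. Direct simulation therefore
puts all problems of Theorem~\ref{thm:main} and Corollary~\ref{cor} in
$\Ptime$, and only hardness remains to be shown.

\section{Layer 1: From States to Firing Times}\label{sec:l1}

Call a cell $(x,y)$ \emph{even} or \emph{odd} according to the parity of $x+y$.
From now on $c_0$ has a single unstable cell $s$, which is even and in state
$4$. A cell $p$ \emph{fires} at time $t$ if $c_t(p)\ge4$. The grains it emits
arrive at time $t+1$. The \emph{threshold} of $p$ is $\theta(p)=4-c_0(p)$.

We associate a directed graph on $\Z^2$ and two constants with each automaton.
\begin{itemize}
\item For the SA, every cell has arcs to its four neighbors. We put $d=4$ and
$\kappa=1$.
\item For the FA, even cells have arcs to their two horizontal neighbors and
odd cells to their two vertical neighbors. We put $d=2$ and $\kappa=2$.
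\end{itemize}
All in- and out-degrees equal $d$. In the FA, the two in-neighbors of a cell
lie on opposite sides of it. We say that $r$ \emph{feeds} $p$ if there is an
arc $r\to p$.

\begin{claim}[Firing rule]\label{cl:rule}
A firing cell sends one grain along each outgoing arc. A cell $p$ fires for the
$k$-th time as soon as it has received $\theta(p)+d(k-1)$ grains in total.
\end{claim}

\begin{proof}
We show by induction that the cells unstable at time $t$ have the parity of $t$
and states at most $3+d$. Suppose this holds at time $t$. In the next step
these cells lose $d$ grains and receive none, so they become stable. Cells of
the other parity are stable at time $t$ and receive at most $d$ grains. This
completes the induction. In the FA the step after time $t$ is $H$ exactly when
$t$ is even, so grains follow the arcs.

A cell that has received $g$ grains and has fired $f$ times before is in state
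$4-\theta(p)+g-df$. Its $k$-th firing therefore requires
$g\ge\theta(p)+d(k-1)$. At the first time this inequality holds we have
$f\le k-1$. The bound $3+d$ on the state then forces $f=k-1$, and $p$ fires.
\end{proof}

We will use three consequences.
\begin{description}
\item[(F1)] If $p\ne s$ fires for the $k$-th time, it has received more than
$d(k-1)$ grains, so one of its in-neighbors has already fired $k$ times. Hence
there is a directed path from $s$ to $p$ along which the times of the $k$-th
firings strictly increase. We call it a \emph{$k$-trace}.
\item[(F2)] A cell with initial state $3$ has fired at the latest one step
after an in-neighbor fires. It has fired twice at the latest one step after all
its in-neighbors have fired and one of them has fired twice.
\item[(F3)] Suppose $b\colon\Z^2\to\Nbb$ satisfies
$\sum_{r\to p}b(r)<\theta(p)+d\,b(p)$ for all $p$. Then no cell $p$ fires more
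than $b(p)$ times, because the first cell to do so would not have received
enough grains. This is the least action principle; compare \cite{FLP}.
\end{description}

Both graphs are invariant under translations by $(2\Z)^2$ and under the quarter
turn $(x,y)\mapsto(1-y,x)$. In both, every $2\times2$ square of cells carries a
directed $4$-cycle. A \emph{block} is a translate of $\{0,1\}^2$ by an element
of $(2\Z)^2$.

The constant $\kappa$ is the time needed per unit of distance. A directed path
whose ends are $D$ columns or $D$ rows apart has at least $\kappa D-1$ arcs,
since in the FA horizontal and vertical arcs alternate. Conversely, a row of
blocks contains an eastward \emph{fast path} with $2\kappa$ arcs per block,
obtained by repeating
\[
(1,1)\to(2,1)\to(3,1)\quad\text{(SA)},\qquad
(1,1)\to(2,1)\to(2,0)\to(3,0)\to(3,1)\quad\text{(FA)}.
\]
Quarter turns give fast paths in the other three directions.

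\section{Layer 2: Components for Two Waves}\label{sec:l2}

In this section the \emph{state} of a cell means its initial state.

\subsection{Networks and Corridors}

A \emph{network} is a finite connected subgraph of the square grid, not
necessarily induced, with the following structure.
\begin{itemize}
\item There is a \emph{source} node $\sigma$, whose only edge leads east.
\item Each edge is \emph{thick} or \emph{thin}. The thick edges form a tree
rooted at $\sigma$.
\item Some nodes are \emph{devices}, either \emph{taps} or \emph{locks}, and
the others are \emph{plain}. A device has exactly three edges: a thick edge
from its parent in the west, a thick edge to the east, and a thin edge to a
plain node in the north. This last edge is the \emph{link} of the device.
\end{itemize}

We turn a network into a configuration as follows. Fix a multiple $N\ge40$ of
$4$. Around the node $v=(i,j)$ we use local cell coordinates with origin
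$(Ni,Nj)$. In these coordinates put
\[
\beta(v)=\{0,1\}^2,\qquad Q(v)=\{-1,0,1,2\}^2 .
\]
The \emph{core} consists of the blocks $\beta(v)$ and, for every edge $uv$, the
straight strip of blocks between $\beta(u)$ and $\beta(v)$. For a link we omit
the block in rows $2$ and $3$ of the device. The \emph{rim} consists of the
cells at $\ell_\infty$-distance exactly $1$ from the core. Each edge thus
becomes a corridor of width four. All remaining cells are \emph{walls} and have
state $0$.

Core and rim cells have state $3$, with the following exceptions and those in
the next two subsections.
\begin{itemize}
\item The cell $(0,0)$ of $\sigma$ is $s$ and has state $4$.
\item An \emph{inner corner} is a rim cell with two neighbors in the core, such
as $(2,2)$ at a plain node with edges to the north and east. It has state
$4-d$.
\end{itemize}

\subsection{Blockers}

Every thin edge has a \emph{blocker} in its middle block. For a horizontal
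edge, take coordinates in which this block is $\{0,1\}^2$. The \emph{blocker
cells} are $(0,0)$ and $(0,1)$ in the SA, and $(1,1)$ alone in the FA. They
have state $4-d$. For a vertical edge we apply a quarter turn.

Every directed path in the core that passes this block uses a blocker cell. For
the SA this is clear. In the FA, $(1,1)$ is the only core cell in its column
with outgoing horizontal arcs.

\subsection{Taps and Locks}

The surroundings of a device are given in Figure~\ref{fig:dev}, which overrides
the general rules. The cells of state $3$ in row $3$ form the \emph{neck}, and
the other cells of that row are walls. We name two cells, the \emph{valve} $z$
and the neck cell $n$ above it:
\[
z=(0,2),\ n=(0,3)\quad\text{(SA)},\qquad z=(1,2),\ n=(1,3)\quad\text{(FA)}.
\]
The only arc from $Q(v)$ into the neck is $z\to n$. The only arc from the neck
into $Q(v)$ is $(0,3)\to(0,2)$.

\begin{figure}[ht]
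\[
\begin{array}{r|cccccc}
5&\cdot&3&3&3&3&\cdot\\
4&\cdot&3&3&3&3&\cdot\\
3&\cdot&\cdot&3&\cdot&\cdot&\cdot\\
2&3&3&\mathbf{0}&3&3&3\\
1&3&3&3&3&3&3\\
0&3&3&\ast&3&3&3\\
-1&3&3&3&3&3&3\\ \hline
\text{SA}&-2&-1&0&1&2&3
\end{array}
\qquad\qquad
\begin{array}{r|cccccc}
5&\cdot&3&3&3&3&\cdot\\
4&\cdot&3&3&3&3&\cdot\\
3&\cdot&\cdot&3&3&\cdot&\cdot\\
2&3&3&\ast&\mathbf{2}&3&3\\
1&3&3&3&3&3&3\\
0&3&3&3&3&3&3\\
-1&3&3&3&3&3&3\\ \hline
\text{FA}&-2&-1&0&1&2&3
\end{array}
\]
\caption{The devices. Dots are walls and the valve is bold. In the SA, $\ast$
is $3$ for a tap and $2$ for a lock. In the FA, $\ast$ is $2$ for a tap and $1$
for a lock.}
\label{fig:dev}
\end{figure}

A tap answers the second wave on its thick corridor by sending a first wave up
its link. A lock holds the second wave until a first wave has come down its
link. The next two subsections make this precise.

\subsection{Where the Waves Cannot Go}

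Call a core cell \emph{hot} if it can be reached from $s$ by a directed path in
the core that contains no blocker cell. Such a path cannot traverse the
corridor of a thin edge, so it gets from node to node only along the thick
tree. Also, no cell of a link between the blocker and the device is hot.

\begin{claim}\label{cl:conf}
Walls never fire, hot cells fire at most twice, and all other cells fire at
most once.
\end{claim}

\begin{proof}
Let $b$ be $0$ on walls, $2$ on hot cells, and $1$ elsewhere. We check the
inequality in (F3), writing $\Sigma$ for its left side.
\begin{itemize}
\item For a hot cell other than $s$ we have $\Sigma\le2d$ and $\theta\ge1$.
\item The cell $s$ is fed by the rim cell $(0,-1)$, so $\Sigma\le2d-1$.
\item A wall has no hot neighbor and at least one wall neighbor, so
$\Sigma\le3<\theta$.
\item A cell with $b=1$ and no hot in-neighbor has $\Sigma\le d<\theta+d$.
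\end{itemize}
It remains to consider cells with $b=1$ and a hot in-neighbor. These are rim
cells or blocker cells. If such a cell has state $3$, then it is a rim cell
with exactly one core neighbor, and the opposite neighbor is a wall. Hence
$\Sigma\le 2+(d-2)<1+d$. Otherwise it is an inner corner, a blocker cell, or
the cell $(0,2)$ of a device. Each of these has $\theta\ge d$ and an
in-neighbor that is not hot. Hence $\Sigma\le2d-1<\theta+d$.
\end{proof}

In particular, $2$-traces consist of hot cells. In the next claim, ``only
after'' means strictly later.

\begin{claim}\label{cl:safe}
Let $v$ be a device.
\begin{enumerate}
\item[(a)] The cell $(0,2)$ fires only after another cell of $Q(v)$ has fired.
\item[(b)] In a tap, $z$ fires only after $n$ has fired or $(0,1)$ has fired
twice.
\item[(c)] In a lock, $z$ fires only after $n$ has fired. The cells $(2,0)$ and
$(2,1)$ fire a second time only after $z$ has fired.
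\end{enumerate}
\end{claim}

\begin{proof}
The cell $(0,2)$ has threshold at least $2$ and gets at most one grain from
outside $Q(v)$. This proves (a).

\emph{SA.} The valve needs four grains, and $(-1,2)$ and $(1,2)$ supply at most
one each. This proves (b). In a lock, consider the first time at which $(0,0)$
or $(0,1)$ fires for the second time. Every $2$-trace to a cell in column $1$
or $2$ of $Q(v)$ passes through one of these two cells. So up to this time
$(1,0)$ and $(1,1)$ have fired at most once. The cell $(0,0)$ needs six grains
and has received at most $2+1+1+1$. Thus the cell in question is $(0,1)$. It
needs five grains, and at most $2+1+1$ have come from neighbors other than $z$.
So $z$ has fired earlier, which gives the second part of (c). It also shows
that $z$ has at most one grain from $(0,1)$ when it fires, and therefore needs
the grain from $n$.

\emph{FA.} The valve has threshold $2$ and is fed by $(0,2)$ and $(2,2)$, which
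fire at most once each. So it fires only after $(0,2)$. That cell is fed by
$(0,1)$ and $(0,3)$. The cell $(0,3)$ fires only after $n$, since its other
in-neighbor is a wall. In a tap $(0,2)$ has threshold $2$, which gives (b). In
a lock it has threshold $3$, while $(0,1)$ supplies at most two grains. This
gives the first part of (c). Finally, a $2$-trace to $(2,0)$ or $(2,1)$ passes
through $(1,1)$. To fire twice, this cell needs three grains from its
in-neighbors $(1,0)$ and $z$, so it needs $z$.
\end{proof}

\subsection{Where the Waves Do Go}

We say that something happens \emph{soon} after an event if it has happened at
most a constant number of steps later. The constant depends neither on the
network nor on $N$.

\begin{claim}\label{cl:live}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\beta$ be the block of a node or a block in the strip of a
thick edge. Soon after one of its cells fires, all its cells and all their
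in-neighbors other than a valve have fired.
\item[(b)] A blocker delays first firings along a fast path by at most a
constant, in either direction.
\item[(c)] In a tap, $z$, $n$, and $(0,4)$ fire soon after $(0,1)$ has fired
twice.
\item[(d)] In a device $v$, all cells of $\beta(v)$ fire twice soon after
$(-1,1)$ has fired twice and, if $v$ is a lock, $n$ has fired.
\end{enumerate}
\end{claim}

\begin{proof}
(a) First firings spread through the nearby core along the directed $4$-cycles,
by (F2). Only two kinds of core cells there are not in state $3$. One is $s$,
which fires at time $0$. The other is the cell $(0,0)$ of an SA lock, which
receives its two grains from its neighbors in the block. Next, every rim cell
of state $3$ that is fed by one of these core cells fires. Then the nearby
inner corners fire: they have threshold $d$, and each of their in-neighbors is
a core cell or a rim cell of state $3$ fed by the core. For the SA this covers
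all the required cells.

For the FA, use a quarter turn to place a rim in-neighbor of
$\beta=\{0,1\}^2$ at $(1,2)$. We have arcs $(0,1)\to(0,2)\to(1,2)$. Suppose
$(1,2)$ is neither an inner corner nor a valve. Then it has state $3$, and
$(0,2)$ is one of the rim cells already treated. So $(1,2)$ fires too.

(b) In the SA the wave bypasses the blocker cells along the rim. In the FA the
fast path reaches $(1,0)$ through $(0,1)$ or through $(2,1)$. In the first case
$(0,2)$ fires, and in the second case $(2,2)$ does. Either one makes $(1,2)$
fire. The blocker cell $(1,1)$ then has its two grains, from $(1,0)$ and
$(1,2)$, and the path continues.

(c) As in (a), the nearby core and the rim cells of state $3$ that it feeds
soon fire. In the SA the valve then has $2+1+1$ grains. In the FA the cell
$(0,2)$ has two grains and fires, and together with $(2,2)$ it makes $z$ fire.
From $z$, a directed path of cells in state $3$ leads through $n$ to $(0,4)$.

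(d) We first show that $z$ soon fires, using (a) and (F2).
\begin{itemize}
\item In an SA tap, $(-1,0)$ and then $(0,0)$ fire twice. Now $(0,1)$ has
$2+2+1$ grains from $(-1,1)$, $(0,0)$, and $(1,1)$. It fires twice, and (c)
applies.
\item In an SA lock, $z$ gets three grains from $Q(v)$ and one from $n$.
\item In the FA, $(0,1)$ fires twice, and for a tap (c) applies. In a lock, $n$
makes $(0,3)$ fire, which gives $(0,2)$ its third grain. Then $z$ fires as in
(c).
\end{itemize}
Now all in-neighbors of the cells of $\beta(v)$ have fired, and (F2) carries
the second firings through $\beta(v)$. The exceptional cell $(0,0)$ of an SA
lock gets its six grains from $(-1,0)$, $(0,1)$, and $(1,0)$.
\end{proof}

\section{Layer 3: Working With Arrival Times}\label{sec:l3}

\subsection{Ideal Times}

Give each edge $e$ of a network an integer \emph{length} $\ell(e)\ge1$. We
define an \emph{ideal time} $t_1(v)$ for every node and an ideal time $t_2(v)$
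for every node of the thick tree. Put $t_1(\sigma)=t_2(\sigma)=0$. For
$v\ne\sigma$ put
\begin{equation}\label{eq:t1}
\begin{split}
t_1(v)=\min\bigl(&\{t_1(u)+\ell(uv): uv\text{ is an edge but not a link}\}\\
&\cup\{t_2(u)+\ell(uv): u\text{ is a tap with link }uv\}\bigr).
\end{split}
\end{equation}
If $v$ has parent $u$ in the thick tree, put
\begin{equation}\label{eq:t2}
t_2(v)=
\begin{cases}
\max\{t_2(u)+\ell(uv),\ t_1(w)+\ell(wv)\}&\text{if $v$ is a lock with link $wv$,}\\
t_2(u)+\ell(uv)&\text{otherwise.}
\end{cases}
\end{equation}
These equations have a unique solution in $\Nbb\cup\{\infty\}$. Indeed, since
lengths are positive, the values at most $t$ determine which values equal
$t+1$.

Note that \eqref{eq:t1} lets the first wave use every edge other than a link in
both directions. The spill at crossings is thus part of the model.

\subsection{Simulating a Network}

\begin{claim}\label{cl:sim}
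There is an absolute constant $C\in\Nbb$ with the following property. Consider
a network in which all lengths are $1$, its configuration for any admissible
$N$, and a plain node $v$.
\begin{enumerate}
\item[(a)] No cell of $Q(v)$ fires before time $(\kappa N-9)\,t_1(v)$.
\item[(b)] If $t_1(v)$ is finite, all in-neighbors of cells of $\beta(v)$ have
fired by time $(\kappa N+C)\,t_1(v)+C$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Put $\lambda=\kappa N-9$. For any node $v$, let $f_k(v)$ be the earliest
time at which a cell of $Q(v)$ fires for the $k$-th time. If $v$ is a lock and
$k=2$, count only the cells $(2,0)$ and $(2,1)$. We prove
$f_k(v)\ge\lambda t_k(v)$ by induction on the finite values $f_k(v)$. The case
$v=\sigma$ is trivial.

The non-wall cells outside the squares $Q(\cdot)$ fall into \emph{passages},
one for each edge, and no two passages are adjacent. A neck belongs to the
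passage of its link. The squares of adjacent nodes are $N-3$ rows or columns
apart, and the neck is $N-4$ rows from the square at the other end of its link.
A trace needs at least $\kappa(N-4)-1\ge\lambda$ steps for either trip.

Let $k=1$, and take a $1$-trace to a cell that fires first in $Q(v)$. Its last
part crosses a passage, coming from a square $Q(u)$. By
Claim~\ref{cl:safe}(a), the edge $uv$ is not the link of $v$. If it is not a
link at all, then $f_1(v)\ge f_1(u)+\lambda$. Otherwise it is the link of $u$
and the trace uses the arc $z\to n$, so $z$ fires before $n$. By
Claim~\ref{cl:safe}(b) and (c), $u$ is then a tap, and its cell $(0,1)$ has
fired twice before $z$ fires. Hence $f_1(v)\ge f_2(u)+\lambda$. In both cases
the induction hypothesis and \eqref{eq:t1} give $f_1(v)\ge\lambda t_1(v)$.

Let $k=2$. A $2$-trace to $Q(v)$ follows the thick tree, so it crosses the
passage from the parent $u$. If $u$ is a lock, the trace leaves $Q(u)$ through
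$(2,0)$ or $(2,1)$. Hence $f_2(v)\ge f_2(u)+\lambda$. Suppose in addition that
$v$ is a lock with link $wv$. By Claim~\ref{cl:safe}(c), $n$ fires before $z$,
and $z$ fires before time $f_2(v)$. A $1$-trace to $n$ therefore cannot use the
arc $z\to n$ and must come from $Q(w)$. Hence $f_2(v)\ge f_1(w)+\lambda$. Now
apply the induction hypothesis and \eqref{eq:t2}.

(b) Let $g_k(v)$ be the time by which all cells of $\beta(v)$ have fired $k$
times. The cell $s$ fires again once all its in-neighbors have fired. So
Claim~\ref{cl:live}(a) and (F2) show that $g_1(\sigma)$ and $g_2(\sigma)$ are
$O(1)$.

First firings cover the fast path along an edge in $\kappa N+O(1)$ steps, by
(F2) and Claim~\ref{cl:live}(b). Together with Claim~\ref{cl:live}(a) and (c),
this gives
\begin{align*}
g_1(v)&\le g_1(u)+\kappa N+O(1)&&\text{if the edge $uv$ is not a link,}\\
g_1(v)&\le g_2(u)+\kappa N+O(1)&&\text{if $u$ is a tap with link $uv$.}
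\end{align*}
In the same way, the cell $n$ of a lock with link $wv$ fires by time
$g_1(w)+\kappa N+O(1)$.

Now let $u$ be the parent of $v$, and put $t=g_2(u)$. Take the fast path
$p_0,p_1,\dots$ from $\beta(u)$ toward $v$, with only $p_0$ in $\beta(u)$. End
it on entering $\beta(v)$ if $v$ is plain, and at the cell $(-1,1)$ if $v$ is a
device. The cell $p_i$ has fired by time $t+i$. By Claim~\ref{cl:live}(a), for
$i\ge1$ all its in-neighbors have fired by time $t+i+C_1$, where $C_1$ is a
constant. By (F2) and induction on $i$, the cell $p_i$ has fired twice by time
$t+i+C_1+1$. For a plain node we finish with (F2) and Claim~\ref{cl:live}(a),
and for a device with Claim~\ref{cl:live}(d). The result is
\begin{align*}
g_2(v)&\le \max\{g_2(u),g_1(w)\}+\kappa N+O(1)&&\text{if $v$ is a lock with link $wv$,}\\
g_2(v)&\le g_2(u)+\kappa N+O(1)&&\text{otherwise.}
\end{align*}
These four inequalities match \eqref{eq:t1} and \eqref{eq:t2}. Induction on
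$t_k(v)$ yields $g_k(v)\le(\kappa N+O(1))\,t_k(v)+O(1)$, and one more use of
Claim~\ref{cl:live}(a) proves (b).
\end{proof}

\subsection{Retarders}

Claim~\ref{cl:sim} is about unit lengths. Longer edges are realized by
meanders.

\begin{claim}\label{cl:ret}
Let a network have lengths at most $L$, and put $M=8L$. There is a network with
unit lengths in which the positions and the ideal times of the original nodes
are multiplied by $M$.
\end{claim}

\begin{proof}
Scale the drawing by $M$ and subdivide its edges. Consider a horizontal edge of
length $\ell$, now running from $(0,0)$ to $(M,0)$. For $i=1,\dots,2\ell-2$,
replace the unit edge between columns $2L+2i-1$ and $2L+2i$ by a \emph{tooth}
that goes $2L$ steps north, one step east, and $2L$ steps south. The resulting
path has $8L+4L(2\ell-2)=M\ell$ edges. Treat vertical edges likewise, with
teeth pointing east. The teeth lie in the open diamond that has the scaled edge
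as a diagonal, so different paths do not meet.

New nodes are plain. Each path inherits the thickness of its edge, and in the
path replacing a link only the edge at the device is a link. Going into a path
and back to the same end never attains the minimum in \eqref{eq:t1}.
Eliminating the new nodes from \eqref{eq:t1} and \eqref{eq:t2} therefore leaves
the original equations with all lengths multiplied by $M$.
\end{proof}

\section{Layer 4: Layout of a Whole Circuit}\label{sec:l4}

\subsection{Rails and Lines}

Take clauses as in Section~\ref{sec:cvp}. Each clause gets a horizontal
\emph{rail}, along which the second wave tests its body. Each variable gets a
vertical \emph{line}, along which the first wave announces its value. The
network has the following parts; see Figure~\ref{fig:rail}.
\begin{itemize}
\item The source $\sigma=(-1,0)$ has a thick edge to $(0,0)$. From there a
thick \emph{spine} runs down to $(0,-2J)$.
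\item For $1\le j\le J$, rail $j$ is the thick path from $(0,-2j)$ to
$(3m,-2j)$. For $1\le k\le m$, its edge between columns $3k-1$ and $3k$ has
length $m+3$.
\item For $1\le k\le m$, line $k$ is the thin path from $(3k,-1)$ to
$(3k,-2J-1)$. It meets every rail in a plain node.
\item For each $k\in B_j$, rail $j$ has a lock in column $3k+1$. The upper end
of its link is joined to line $k$ by a thin edge of length $k+1$.
\item For $k=h(j)$, rail $j$ has a tap in column $3k-1$. The upper end of its
link is joined to line $k$ by a thin edge of length $m+1-k$.
\end{itemize}
All other edges have length $1$. On each rail, all locks lie to the left of the
tap. The \emph{output} is $\omega=(3m,-2J-1)$, the lower end of line $m$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=13mm,y=10mm]
\draw[line width=2pt] (-0.7,0)--(6.7,0) node[right]{rail $j$};
\draw (0,1.7)--(0,-0.8) node[below]{line $k$};
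\draw (6,1.7)--(6,-0.8) node[below]{line $k+1$};
\draw (0,1)--node[above]{$k+1$}(2,1);
\draw[->] (2,1)--(2,0.27);
\draw[->] (4,0.27)--(4,0.92);
\draw (4,1)--node[above]{$m-k$}(6,1);
\node[below] at (5.2,0) {$m+3$};
\foreach \p in {(0,0),(0,1),(2,1),(4,1),(6,1),(6,0)} {\fill \p circle (2.5pt);}
\node[draw,fill=white] at (2,0) {lock};
\node[draw,fill=white] at (4,0) {tap};
\end{tikzpicture}
\caption{Part of the rail of a clause with $k$ in its body and head $k+1$.
Unlabeled edges have length $1$. The tap bypasses the long edge of the rail.}
\label{fig:rail}
\end{figure}

\subsection{Checking the Delays}

The \emph{depth} of a node $(x,y)$ is $-y$. Define the \emph{reduced time}
$\bar t_i(v)$ as $t_i(v)$ minus the depth of $v$. Reduced times satisfy
\eqref{eq:t1} and \eqref{eq:t2} with lengths replaced by \emph{costs}: a
horizontal edge costs its length, a step down costs $0$, and a step up costs
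$2$. For $0\le k\le m$ put
\[
a_k=1+k(m+5),\qquad b_k=a_k-k=1+k(m+4).
\]
A second wave that no lock has delayed reaches column $3k$ at reduced time
$a_k$. A true variable $k$ will be announced at reduced time $b_k$. Each line
thus runs one unit further ahead of the second wave than the line before it,
which is why the spill from earlier lines is harmless.

\begin{claim}\label{cl:layout}
Put $t^*=b_m+2J+1$. If variable $m$ is true, then $t_1(\omega)\le t^*$.
Otherwise $t_1(\omega)\ge t^*+1$.
\end{claim}

\begin{proof}
\emph{True variables are early.} We show the following by induction on $k$. If
clause $j$ has head $k$ and only true variables in its body, then
$\bar t_1\le b_k$ on line $k$ from depth $2j-1$ downward.

Each $i\in B_j$ is made true by a clause with head $i<k$, and the rail of that
clause lies above rail $j$. By induction, the link term in \eqref{eq:t2} for
the lock in column $3i+1$ is at most $b_i+(i+1)=a_i+1$. This is the reduced
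time of an undelayed second wave at that lock. So no lock delays the second
wave on rail $j$, and it reaches the tap at reduced time $a_{k-1}+2$. Line $k$
is then reached at reduced time at most
\[
(a_{k-1}+2)+2+(m+1-k)=b_k,
\]
and moving down the line costs nothing.

\emph{False variables are late.} For $k\ge1$ let $\varepsilon_k$ be $1$ if $k$
is false and $0$ if it is true. Put $\varepsilon_0=0$ and
$e_k=b_k+\varepsilon_k$. We define functions $\varphi_1,\varphi_2$ and show
that they are lower bounds for $\bar t_1,\bar t_2$. Both vanish at $\sigma$.
Elsewhere,
\[
\varphi_1=
\begin{cases}
e_k&\text{in column $3k$ (the spine is the case $k=0$),}\\
e_k+i&\text{at a rail node in column $3k+i$, for $i=1,2$,}\\
e_k+k+1&\text{at the node above a lock in column $3k+1$,}\\
e_k-(m+1-k)&\text{at the node above a tap in column $3k-1$.}
\end{cases}
\]
On the spine let $\varphi_2=1$. At a rail node in column $3k+i$, for
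$i\in\{0,1,2\}$, let $\varphi_2=a_k+i+\chi$. Here $\chi$ is $1$ if that rail
has a lock for a false variable in this column or further left, and $0$
otherwise.

We check that $\varphi_1,\varphi_2$ satisfy the equations for the reduced times
with ``$\le$'' in place of ``$=$''.
\begin{itemize}
\item \emph{Edges other than links.} On the vertical ones, $\varphi_1$ is
constant. Across the long rail edge that ends in column $3k$ it increases by
\[
e_k-e_{k-1}-2=m+2+\varepsilon_k-\varepsilon_{k-1}\in[m+1,m+3].
\]
Across every other horizontal edge it changes by exactly the length. So in
neither direction does $\varphi_1$ increase by more than the cost.
\item \emph{Taps.} Let $u$ be a tap for head $k$, with link $uw$. Then
$\varphi_1(w)=a_{k-1}+4+\varepsilon_k$ and $\varphi_2(u)=a_{k-1}+2+\chi$. If
$k$ is false, the body of this clause contains a false variable, so $\chi=1$.
Hence $\varphi_1(w)\le\varphi_2(u)+2$ in all cases.
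\item \emph{The thick tree.} From parent to child, $\varphi_2$ increases by
exactly the cost, except possibly at a lock $v$ for a false variable $k$. If
$wv$ is its link, then $\varphi_2(v)=a_k+2=\varphi_1(w)$. This is the link term
in \eqref{eq:t2}, since a step down is free.
\end{itemize}
Every term that determines a finite ideal time refers to a strictly smaller
ideal time. Induction on $t_i(v)$ therefore gives
$\bar t_i(v)\ge\varphi_i(v)$. In particular
$\bar t_1(\omega)\ge b_m+\varepsilon_m$. Since $\omega$ has depth $2J+1$, the
claim follows.
\end{proof}

\subsection{Constructor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Claim~\ref{cl:ret} to the network above with $L=m+3$, so that
$M=8(m+3)$, and put $t^\circ=Mt^*$. In the resulting network,
$t_1(\omega)\le t^\circ$ if the circuit evaluates to true, and
$t_1(\omega)\ge t^\circ+1$ otherwise. With $C$ from Claim~\ref{cl:sim}, choose
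\[
N=4(C+9)(t^\circ+2),\qquad T_0=(\kappa N+C)\,t^\circ+C .
\]
Then
\[
(\kappa N-9)(t^\circ+1)-T_0=\kappa N-(C+9)(t^\circ+1)>1 .
\]
Build the configuration of Section~\ref{sec:l2}, and let $r$ be the cell
$(0,-1)$ of $\omega$. It lies in $Q(\omega)$ and feeds the cell $(0,0)$. Let
$\tau$ be the time at which $r$ fires. This time is finite, because $\omega$ is
connected to $\sigma$ by edges other than links. Claim~\ref{cl:sim} gives
\begin{equation}\label{eq:gap}
\tau\le T_0\ \text{ if the circuit evaluates to true},\qquad
\tau>T_0+1\ \text{ otherwise}.
\end{equation}
Let $q$ be the cell below $r$. It is a wall, it is fed by $r$, and its other
neighbors are walls. So $q$ becomes non-zero exactly at time $\tau+1$. With
$T=T_0+1$, the answer to the prediction problem is the value of the circuit.
The only unstable cell at time $0$ is $s$, and by Claim~\ref{cl:conf} no cell
fires more than twice.

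We have $t^*=O(m^2)$ and $N=O(m^3)$. The configuration therefore fits into a
rectangle $R$ with sides $O(m^5)$, and $T=O(m^6)$. The constructor runs through
the cells of $R$ with two counters. Dividing the coordinates of a cell by $N$
and then by $M$ locates it relative to the corridors, the teeth, and the
original network. The only information needed from the input is $m$, $J$, a
head $h(j)$, and whether some $k$ belongs to some $B_j$. All numbers have
$O(\log m)$ bits, so the reduction runs in logarithmic space.
\end{proof}

\subsection{Exact Times and the Duration of an Avalanche}

\begin{proof}[Proof of Corollary~\ref{cor}]
Start from the SA configuration just constructed. It is a stable configuration
with one grain added at $s$. Since all teeth point north or east, no non-wall
cell lies west of column $-1$ of $\sigma$ or south of $r$.

We attach paths of width one to $r$ and to the cell $(-1,2)$ of $\sigma$.
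Neither these two cells nor the new cells have a hot neighbor, and every wall
keeps a wall neighbor. So the proof of Claim~\ref{cl:conf} remains valid, with
$b=1$ on the new cells. In both parts, an old non-wall cell receives a grain
from a new cell only after its own single firing. The old firing times are
therefore unchanged.

(a) Give $q$ state $2$ and add a \emph{clock}, a path of cells in state $3$. It
starts at the cell $(-2,2)$ of $\sigma$ and runs west to column $-X$ of
$\sigma$, where $X\ge4$. It continues south until it is two rows below $q$,
then east to the column of $q$, and ends one step north, directly below $q$.
The clock has
\[
\nu=NM(3m+2J+2)+2X+6
\]
cells. The cell $(-1,2)$ of $\sigma$ fires at time $3$, and $q$ cannot fire
before both $r$ and the last clock cell have fired. So the last clock cell
fires at time $\nu+3$, and $q$ fires exactly once, at time
$\max\{\tau,\nu+3\}+1$.

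We have $T_0\ge NMt^*$ and $t^*-(3m+2J+2)=m^2+m\ge2$. Hence $\nu+3\le T_0$ for
$X=4$, and we can choose $X$ so that $\nu+3\in\{T_0,T_0+1\}$. By
\eqref{eq:gap}, $q$ is unstable at time $t=\nu+4$ if and only if the circuit
evaluates to true.

(b) Instead of the clock, add a straight path of $\Lambda=2|R|$ cells in state
$3$ that starts at $q$ and runs south. In the original configuration there are
at most $\Lambda$ firings in total, and at least one occurs at every time until
the configuration is stable. So no old cell fires at time $\Lambda$ or later.
The last firing is that of the last new cell, at time $\tau+\Lambda$. By
\eqref{eq:gap}, the configuration at time $t=T_0+\Lambda+1$ is stable if and
only if the circuit evaluates to true.

Both modifications have polynomial size and can be computed in logarithmic
space.
\end{proof}

\section{Summary}

A single avalanche in which every cell topples at most twice can evaluate any
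monotone circuit, both in the fungal automaton with update sequence $HV$ and in
the ordinary two-dimensional sandpile automaton. Time-bounded prediction is
therefore $\Ptime$-complete for both.

Two questions remain. First, our output cell eventually receives its grain
whatever the value of the circuit, so the construction does not classify
prediction in the SA without a time bound. Second, for general fungal update
sequences the direction in which a cell topples is no longer determined by its
position. Layer~1 does not apply to them, and we have not shown that a single
grain suffices for all the sequences treated in \cite{GMRRW}.

\end{document}
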